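\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\McN}{\mathscr{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ver}{vert}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\maxspec}{maxspec}

\title[Embeddings of unital $\ell$-groups]{Embeddings of finitely presented unital lattice-ordered abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{unital $\ell$-group} is a lattice-ordered abelian group with a distinguished order unit. Cabrer characterized the finitely presented unital $\ell$-groups that embed into some free one, and called them exact. We allow the target to be arbitrary. Working with rational polyhedra, we obtain (i) a necessary and sufficient condition for a finitely presented unital $\ell$-group $G$ to embed into any given unital $\ell$-group $H$; (ii) the optimal form of Cabrer's theorem: an exact $G$ embeds into the free object on $m$ generators iff $m\geq\dim G$; (iii) the boundary of decidability: for finitely presented $H$, embeddability is decidable when $\dim G\leq 1$, and undecidable when $\dim G=2$, even for one fixed $H$.
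\end{abstract}

\maketitle

{\bf MSC2020}\ \ Primary: 06F20, 52B20. Secondary: 06D35, 03B50, 03D35, 57Q05.

\section{Introduction}

Let $H$ be an abelian group with a translation invariant lattice order. An element $u\geq0$ is an \emph{order unit} if every element of $H$ lies below a multiple of $u$. Once $u$ is fixed, $H$ is called a \emph{unital $\ell$-group}. Homomorphisms preserve the group operations, the lattice operations and the unit, and an \emph{embedding} is a one-one homomorphism.

A \emph{polyhedron} will be a finite union of simplexes with rational vertices in some $\R^n$. A \emph{$\Z$-map} is a continuous piecewise affine map with finitely many pieces, all with integer coefficients. The real-valued $\Z$-maps on a polyhedron $P$ form a unital $\ell$-group $\McN(P)$ with unit $1$. Up to isomorphism, these are all the finitely presented unital $\ell$-groups, and we put $\dim\McN(P)=\dim P$. The groups $\McN([0,1]^m)$ are the \emph{free} ones, and a finitely presented unital $\ell$-group is \emph{exact} if it embeds into one of them. Our starting point is the main result of \cite{Ca15}. (Strong regularity is recalled in Section~\ref{sec:prelim}.)

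\begin{theorem}[{\cite[\S4]{Ca15}}]\label{thm:cabrer}
$\McN(P)$ is exact iff $P$ is connected, is strongly regular and contains a point with integer coordinates.
\end{theorem}

The proof in \cite{Ca15} covers $P$ by a collapsible polyhedron and applies a retraction theorem of Cabrer and Mundici \cite{CM12}. The resulting cube has at least as many coordinates as a regular triangulation of $P$ has vertices. In \cite{Ca14} Cabrer went on to show that $\McN(P)$ is projective iff the same conditions hold with ``contractible'' in place of ``connected''. Separating subalgebras of finitely presented objects are studied in \cite{CM13}. Homotopy entered the subject also through the work on unification of Marra and Spada \cite{MS13}, continued in \cite{AS25} for a bounded number of variables. We know of no earlier determination of the least $m$ in Theorem~\ref{thm:cabrer}, and of no criterion for embeddability into a general target. Both are given here.

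Section~\ref{sec:prelim} collects the background material. In Section~\ref{sec:ext} we retract a neighbourhood of any strongly regular polyhedron onto it by an explicit $\Z$-map, and use this to deform continuous maps into $\Z$-maps. The plan of first finding a continuous map and then correcting its arithmetic comes from \cite{Ca14}. Here the correction must be made without enlarging the domain.

Section~\ref{sec:emb} contains the main results. Theorem~\ref{thm:finite} says when $\McN(P)$ embeds into $\McN(Q)$, for arbitrary $P$ and $Q$, in terms of a finite problem of homotopy theory. Taking for $Q$ a cube we find that \emph{an exact $\McN(P)$ embeds into $\McN([0,1]^m)$ iff $m\geq\dim P$} (Theorem~\ref{thm:rank}). Theorem~\ref{thm:general} removes every assumption on the target. The group to be embedded remains finitely presented throughout, so we do not describe the infinitely generated subalgebras of free objects.

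Finally, Section~\ref{sec:dec} shows that the topology in our criterion cannot be replaced by effectively checkable conditions like those of Theorem~\ref{thm:cabrer}: embeddability is decidable for $\dim P\leq1$, but not for $\dim P=2$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular triangulations and $\Z$-maps}
All simplexes and triangulations are rational. The \emph{denominator} $\den(v)$ of a rational point $v\in\R^n$ is the least $k\geq1$ with $kv\in\Z^n$. A simplex is \emph{regular} if the vectors $\den(v)(v,1)$, for $v$ a vertex, extend to a basis of $\Z^{n+1}$. A triangulation is regular if its simplexes are. A polyhedron is \emph{strongly regular} if, in a regular triangulation, the denominators of the vertices of each maximal simplex have greatest common divisor $1$. The choice of the triangulation is immaterial (see Lemma~\ref{lem:parts}).

The following facts can be found in \cite[\S\S2--3]{Mu11}, \cite[\S2]{Ca15} and \cite[Corollary 4.16]{Mu86}.

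\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(i)] Given polyhedra $A_1,\dots,A_k\subseteq Q$, there are arbitrarily fine regular triangulations of $Q$ in which each $A_i$ is a union of simplexes.
\item[(ii)] If each vertex $v$ of a regular triangulation is sent to a point of $\frac1{\den(v)}\Z^n$, the simplexwise affine extension is a $\Z$-map. Conversely, a $\Z$-map sends each rational point $x$ to a point whose denominator divides $\den(x)$.
\item[(iii)] The homomorphisms $\McN(P)\to\McN(Q)$ are the maps $a\mapsto a\circ\eta$, for $\Z$-maps $\eta\colon Q\to P$. The quotient of $\McN(P)$ by the ideal generated by $a$ is $\McN(a^{-1}(0))$.
\item[(iv)] For any $0\leq h_1,\dots,h_m\leq u$ in a unital $\ell$-group $H$, there is a unique homomorphism $\McN([0,1]^m)\to H$ sending the $i$th coordinate function to $h_i$.
\end{itemize}
\end{proposition}

By (i) and (ii), a real-valued $\Z$-map extends to any larger polyhedron.

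Let $\Sigma$ be a regular triangulation of $P$, with vertex set $V$, and put $\omega_v=\den(v)$. The \emph{hat} $\beta_v\in\McN(P)$ is affine on each simplex, equals $1/\omega_v$ at $v$, and vanishes at the other vertices. For $z\in P$,
\begin{equation}\label{eq:hats}
\sum_{v\in V}\omega_v\beta_v(z)=1,\qquad \sum_{v\in V}\omega_v\beta_v(z)\,v=z .
\end{equation}
The vertices $v$ with $\beta_v(z)>0$ span the smallest simplex of $\Sigma$ containing $z$, the \emph{carrier} of $z$.

Every pair of polyhedra $A\subseteq Q$ has the homotopy extension property \cite[Proposition 0.16]{Ha02}.

\subsection{Maximal spectra}
Our reference is \cite{BKW77}. Ideals are convex $\ell$-subgroups, possibly improper, and $h^+=h\vee0$. Let $H\neq\{0\}$. Its maximal ideals correspond to the homomorphisms $H\to\R$, and form a compact Hausdorff space $X=\maxspec H$. Each $h\in H$ defines a continuous function $x\mapsto h(x)$ on $X$, and the sets $\{x\mid h(x)>0\}$ are a basis of open sets. The function need not determine $h$. However, since $H$ is a subdirect product of totally ordered groups,
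\begin{equation}\label{eq:pos}
h(x)>0\ \text{ for all }x\in X\quad\Longrightarrow\quad h\geq0 .
\end{equation}
We identify $\maxspec\McN(P)$ with $P$. A homomorphism $\varphi\colon\McN(P)\to H$ then induces a continuous map $\varphi^*\colon X\to P$ with $\varphi(a)(x)=a(\varphi^*(x))$.

\begin{lemma}\label{lem:onto}
$\varphi$ is an embedding iff $\varphi^*$ is onto $P$.
\end{lemma}
\begin{proof}
One direction is clear. If $\varphi^*$ is not onto, its compact image misses a rational point $p\in P$. For a large multiple $k$ of $\den(p)$, the $\Z$-map $a(z)=k\sum_i|z_i-p_i|-1$ is positive on this image. By \eqref{eq:pos}, $\varphi(a)\geq0$. So the nonzero element $a\wedge0$ lies in the kernel.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $h_1,\dots,h_k\in H$ satisfy finitely many equations and inequalities in the language of unital $\ell$-groups. Then there are a polyhedron $Q$, a homomorphism $\psi\colon\McN(Q)\to H$, and elements $h_i'\in\psi^{-1}(h_i)$ satisfying the same equations and inequalities.
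\end{lemma}
\begin{proof}
Each $h_i$ is an integer combination of $u$ and of elements $(h_i-ju)^+\wedge u$, $j\in\Z$. By Proposition~\ref{prop:basic}(iv), all the $h_i$ have preimages under one homomorphism $\McN([0,1]^m)\to H$. The given conditions amount to the vanishing of a single term, whose value $a$ on these preimages lies in the kernel. Take $Q=a^{-1}(0)$ and apply Proposition~\ref{prop:basic}(iii).
\end{proof}

\subsection{The index of a simplex}
The \emph{index} $\ind(S)$ of a simplex $S$ is the least denominator of a rational point of its affine hull $\aff(S)$. This is the invariant $d_{\aff(S)}$ of \cite{CM14}, and the simplexes of index $1$ are the anchored simplexes of Je\v r\'abek \cite{Je10}. For a polyhedron $P$ and an integer $e\geq1$, let $P_{(e)}$ be the union of all simplexes contained in $P$ whose index divides $e$.

\begin{lemma}\label{lem:index}
Let $S\subseteq\R^n$ be a simplex of index $e$.
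\begin{itemize}
\item[(i)] $\aff(S)$ meets $\frac1k\Z^n$ iff $e$ divides $k$. Hence $e$ divides the index of every simplex contained in $\aff(S)$.
\item[(ii)] The constant $1/e$ is a $\Z$-map on $S$.
\item[(iii)] If $S$ is regular, $e$ is the greatest common divisor of the denominators of its vertices.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the group of integer points in the linear span of $S\times\{1\}$. The last coordinate maps $\Lambda$ onto a subgroup of $\Z$, and $k\geq1$ lies in this subgroup iff $\aff(S)$ meets $\frac1k\Z^n$. The subgroup is therefore $e\Z$, which gives (i). Since $\Lambda$ is a direct summand of $\Z^{n+1}$, the last coordinate divided by $e$ extends to a homomorphism $\Z^{n+1}\to\Z$. Evaluating its real linear extension at $(x,1)$ gives (ii). In (iii), the vectors $\den(v)(v,1)$ are a basis of $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:parts}
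Let $\Sigma$ be any triangulation of $P$.
\begin{itemize}
\item[(i)] $P_{(e)}$ is the union of the simplexes of $\Sigma$ whose index divides $e$. In particular, $P$ is strongly regular iff $P=P_{(1)}$.
\item[(ii)] If $T$ is a simplex and $\eta\colon T\to P$ is a $\Z$-map, then $\eta(T)\subseteq P_{(\ind(T))}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) A simplex $S'\subseteq P$ is covered by those $S\in\Sigma$ with $\dim(S\cap S')=\dim S'$. For these we have $S'\subseteq\aff(S)$, so $\ind(S)$ divides $\ind(S')$. The second statement follows from Lemma~\ref{lem:index}(iii).

(ii) Cover $T$ by simplexes $T'$ with $\aff(T')=\aff(T)$ on which $\eta$ is affine with integer coefficients. The affine hull of the polytope $\eta(T')$ contains a point whose denominator divides $\ind(T)$. This polytope is a union of simplexes with the same affine hull.
\end{proof}

\section{Extension properties of $\Z$-maps}\label{sec:ext}

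\subsection{Neighbourhood retractions}
The construction below starts by truncating the hats, in the spirit of Beynon's retractions for $\ell$-groups without unit \cite{Be77}. Truncation destroys the identity $\sum\omega_v\beta_v=1$, and the work consists in restoring it over the integers.

\begin{theorem}[\bf Retraction]\label{thm:retraction}
Let $P\subseteq\R^n$ be a nonempty strongly regular polyhedron. There are a polyhedron $U$, which is a neighbourhood of $P$ in $\R^n$, and a $\Z$-map $\rho\colon U\to P$ fixing every point of $P$.
\end{theorem}

\begin{proof}
Fix a regular triangulation $\Sigma$ of $P$, with $V,\omega_v,\beta_v$ as in \eqref{eq:hats}. Let $\mathcal F$ consist of the empty set and the vertex sets of the simplexes of $\Sigma$. Let $N\geq2$ be a common multiple of the $\omega_v$. For each $F\in\mathcal F$ choose a maximal $F^*\in\mathcal F$ containing $F$. By strong regularity, there are integers $a_{F,v}\geq0$, vanishing for $v\notin F^*$, with
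\[
\sum_v\omega_va_{F,v}\equiv1\pmod N .
\]
Let $B$ be a cube with $P$ in its interior, and extend each $\beta_v$ to some $0\leq b_v\in\McN(B)$. For $a,a'\in\McN(B)$ write $a\equiv a'$ if $a-a'\in N\McN(B)$. Each congruence class is closed under $\vee$ and $\wedge$.

\medskip\noindent{\it Step 1: Truncation.} Put
\[
t=\Bigl|1-\sum_v\omega_vb_v\Bigr|\vee\bigvee_{F\subseteq V,\ F\notin\mathcal F}\ \bigwedge_{v\in F}b_v,\qquad
c_v=(b_v-3t)^+,\qquad E=1-\sum_v\omega_vc_v .
\]
Then $t$ vanishes on $P$, and $\{v\mid b_v(x)>t(x)\}\in\mathcal F$ for every $x\in B$. Since $0\leq b_v-c_v\leq3t$, we have $|E|\leq Kt$ with $K=1+3\sum_v\omega_v$. Next put
\[
w_v=NK(b_v-2t)-E,\qquad F(x)=\{v\mid w_v(x)>0\}.
\]
At any point, $w_v>0$ implies $b_v>t$, and $c_v>0$ implies $w_v>0$. Therefore
\begin{equation}\label{eq:supp}
\{v\mid c_v(x)>0\}\subseteq F(x)\in\mathcal F\qquad(x\in B).
\end{equation}

\medskip\noindent{\it Step 2: Making the error divisible by $N$.} Define
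\[
r=(E+NKt)\wedge\bigwedge_v\bigl((-w_v)\vee(N-1)w_v\bigr).
\]
Then $r\geq0$, and $r$ vanishes on $P$. Moreover $r\equiv E$, because $E+NKt$, $-w_v$ and $(N-1)w_v$ are all congruent to $E$. For $F\in\mathcal F$ let
\[
r_F=r\wedge\bigwedge_{v\in F}(N-1)w_v^+\wedge\bigwedge_{v\notin F}(-w_v)^+ .
\]
We have $r_F(x)=r(x)$ if $F(x)=F$, and $r_F(x)=0$ otherwise. By \eqref{eq:supp}, $\sum_Fr_F=r$. Now set
\[
d_v=c_v+\sum_{F\in\mathcal F}a_{F,v}\,r_F\geq0 .
\]
Again by \eqref{eq:supp}, $\{v\mid d_v(x)>0\}\subseteq F(x)^*$. Further, $\sum_v\omega_vd_v\equiv1-E+r\equiv1$. So there is $s\in\McN(B)$ with
\[
\sum_v\omega_vd_v+Ns=1 .
\]
On $P$ we have $d_v=\beta_v$ and $s=0$.

\medskip\noindent{\it Step 3: Absorbing the error.} Let $U=\{x\in B\mid N|s(x)|\leq\max_vd_v(x)\}$. The inequality is strict on $P$, so $U$ is a neighbourhood of $P$. In $\McN(U)$ put
\[
q_v=|s|\wedge\bigl(d_v-(N-1)|s|\bigr)^+ .
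\]
Then $Nq_v\leq d_v$. At each point of $U$ some $q_v$ equals $|s|$, so $|s|\leq\sum_vq_v$. Riesz decomposition gives $s_v\in\McN(U)$ with $s=\sum_vs_v$ and $|s_v|\leq q_v$. The functions
\[
p_v=d_v+(N/\omega_v)s_v\in\McN(U)
\]
satisfy $0\leq p_v\leq2d_v$ and $\sum_v\omega_vp_v=1$. Hence
\[
\rho(x)=\sum_v\omega_vp_v(x)\,v
\]
is a convex combination of the points of $F(x)^*$, and lies in $P$. Since $\omega_vv\in\Z^n$, $\rho$ is a $\Z$-map. On $P$ we have $p_v=\beta_v$, so $\rho$ fixes $P$ by \eqref{eq:hats}.
\end{proof}

\subsection{Deforming continuous maps}

\begin{theorem}[\bf Extension]\label{thm:extension}
Let $T$ be a simplex of index $e$, and $C\subseteq\R^n$ a connected polyhedron with $C=C_{(e)}$. Suppose that for each rational $x\in T$ there is a point of $C$ whose denominator divides $\den(x)$. Let $A\subseteq T$ be a possibly empty polyhedron, and $f\colon T\to C$ a continuous map whose restriction to $A$ is a $\Z$-map. Then $f$ is homotopic in $C$, relative to $A$, to a $\Z$-map.
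\end{theorem}

\begin{proof}
The dilate $eC$ is a union of simplexes of index $1$, so it is strongly regular. Let $\rho_0\colon U_0\to eC$ be given by Theorem~\ref{thm:retraction}. Then $\rho(z)=\frac1e\rho_0(ez)$ retracts the neighbourhood $U=\frac1eU_0$ onto $C$. The pieces of $\rho$ have the form $z\mapsto Mz+b/e$ with $M$ and $b$ integral. By Lemma~\ref{lem:index}(ii), $\rho\circ\gamma$ is a $\Z$-map for every $\Z$-map $\gamma\colon T\to U$.

We measure distances in the maximum norm. Choose an integer $k$ such that $U$ contains all points within $2/k$ of $C$. Let $D$ be the finite set of rational points of $T\setminus A$ of denominator less than $k$. Since $C$ is path connected, after a homotopy relative to $A$ we may assume that $f(x)$ is rational, with denominator dividing $\den(x)$, for all $x\in D$.

Take a regular triangulation of $T$ in which $A\cup D$ is a union of simplexes, $f$ is affine on each simplex contained in $A$, and $f$ varies by at most $1/k$ on each simplex. For a vertex $v\in A\cup D$ put $\gamma(v)=f(v)$. Every other vertex $v$ has $\den(v)\geq k$, and we choose $\gamma(v)\in\frac1{\den(v)}\Z^n$ within $1/k$ of $f(v)$. The affine extension $\gamma$ is a $\Z$-map, agrees with $f$ on $A$, and is within $2/k$ of $f$ everywhere. Thus $\rho\circ((1-\lambda)f+\lambda\gamma)$, for $0\leq\lambda\leq1$, is a homotopy relative to $A$ from $f$ to the $\Z$-map $\rho\circ\gamma$.
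\end{proof}

\begin{remark}
Let $P$ be contractible and strongly regular, with an integer point. Apply Theorem~\ref{thm:extension} with $A=C=P$ to a continuous retraction onto $P$ of a large simplex of index $1$. This reproves the main result of \cite{Ca14}. In the other direction, Theorem~\ref{thm:retraction} could be deduced from the retraction theorems of \cite{CM12,Ca14}, applied to $P\times[0,1]$ with a cone attached along $P\times\{1\}$. The proof above does not use them.
\end{remark}

\section{Embeddings}\label{sec:emb}

In this section $P\subseteq\R^n$ is a nonempty polyhedron with a regular triangulation $\Sigma$.

\subsection{Geometric characterization}
Let $Q$ be a nonempty polyhedron with any triangulation $\Delta$. By descending induction on $\dim T$, attach to each $T\in\Delta$ the polyhedron
\begin{equation}\label{eq:PT}
P_T=\Bigl(P\cap\bigcap_{T\subsetneq T'\in\Delta}P_{T'}\Bigr)_{(\ind(T))} .
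\end{equation}
By Lemma~\ref{lem:parts}(i), $P_T$ is a union of simplexes of $\Sigma$. Also, $T\subseteq T'$ implies $P_T\subseteq P_{T'}$.

\begin{theorem}[\bf Finitely presented targets]\label{thm:finite}
$\McN(P)$ embeds into $\McN(Q)$ iff there is a continuous map $f\colon Q\to P$ with the following properties:
\begin{itemize}
\item[(A)] for each $T\in\Delta$, $f(T)$ lies in $P_T$, and hence in a connected component $C_T$ of $P_T$;
\item[(B)] for each $T\in\Delta$ and each rational $x\in T$, some point of $C_T$ has denominator dividing $\den(x)$;
\item[(C)] each maximal $S\in\Sigma$ is contained in $C_T$ for some $T\in\Delta$ with $\dim T\geq\dim S$.
\end{itemize}
\end{theorem}

Note that $f$ is not required to be onto, or to preserve rational points. The proof rests on two lemmas. The first is a standard fact about homotopies. The second is stated for a closed subset of $Q$, as will be needed in Section~\ref{sec:intrinsic}.

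\begin{lemma}\label{lem:carried}
Let $f$ satisfy {\rm(A)}, and let $\Delta'$ be a subcomplex of $\Delta$. A homotopy of $f$ on $\bigcup\Delta'$ which keeps each $T\in\Delta'$ inside $P_T$ extends to a homotopy of $f$ through maps satisfying {\rm(A)}. The components $C_T$ do not change during this homotopy.
\end{lemma}
\begin{proof}
Extend over the remaining simplexes $T$ in order of dimension, using a retraction of $T\times[0,1]$ onto $(T\times\{0\})\cup(\partial T\times[0,1])$. The values already defined on this set lie in $P_T$. The image of $T\times[0,1]$ is connected, so it lies in $C_T$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $f$ satisfy {\rm(A)} and {\rm(B)}, and let $Y\subseteq Q$ be closed. Suppose that for each maximal $S\in\Sigma$ there are $T\in\Delta$, a polyhedron $D\subseteq\relint T$ and a $\Z$-map $g\colon Q\to\R^{\dim S}$ such that $S\subseteq C_T$ and $g(Y\cap D)$ has nonempty interior. Then some $\Z$-map $\eta\colon Q\to P$ satisfies $\eta(Y)=P$.
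\end{lemma}

\begin{proof}
Fix such data for each maximal $S$, and say that $S$ is \emph{assigned} to the chosen $T$.

\medskip\noindent{\it Claim.} For each $T\in\Delta$ there are a polyhedron $A_T\subseteq\relint T$ and a null-homotopic $\Z$-map $\alpha_T\colon A_T\to C_T$ such that $\alpha_T(Y\cap A_T)$ contains all simplexes assigned to $T$.

\smallskip
If no simplex is assigned to $T$, take $A_T=\emptyset$. Otherwise list them as $S_1,\dots,S_r$, with $l=\dim S_1$ largest, and let $D,g$ be the data chosen for $S_1$. If $l=0$, each $S_j$ is an isolated point of $P$, so $S_j=C_T$ and $r=1$. In every case we can therefore choose pairwise disjoint rational $l$-dimensional cubes $B_1,\dots,B_r\subseteq g(Y\cap D)$.

Put $e=\ind(T)$. Since $S_j$ is maximal in $\Sigma$ and lies in $P_{(e)}$, its index divides $e$. So there is a point $p_j\in\aff(S_j)\cap\frac1e\Z^n$. Let $M_j$ be an integer matrix mapping $\R^l$ onto the linear space parallel to $S_j$, and let $z_j$ be the centre of $B_j$. For a large multiple $k$ of $\den(z_j)$ we have $S_j\subseteq p_j+kM_j(B_j-z_j)$. By Lemma~\ref{lem:index}(ii),
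\[
L_j(y)=p_j+kM_j\bigl(g(y)-z_j\bigr)
\]
is a $\Z$-map on $T$. The polyhedra $A_j=D\cap g^{-1}(B_j)\cap L_j^{-1}(S_j)$ are pairwise disjoint, and $L_j(Y\cap A_j)=S_j$. Let $A_T$ be their union, and let $\alpha_T$ equal $L_j$ on $A_j$. Each $A_j$ is mapped into a simplex of the connected polyhedron $C_T$, so $\alpha_T$ is null-homotopic. This proves the claim.

\medskip
We now treat the simplexes of $\Delta$ one at a time, in order of nondecreasing dimension. We deform $f$ through maps satisfying (A), so that on each treated simplex $T$ it becomes a $\Z$-map extending $\alpha_T$.

Let $T$ be the next simplex. The current map $f$ is already a $\Z$-map on $\partial T$. Its restriction to $A_T$ is null-homotopic in $C_T$, because it extends over $T$. This restriction is therefore homotopic to $\alpha_T$. By homotopy extension, we can deform $f|_T$ inside $C_T$, relative to $\partial T$, until it agrees with $\alpha_T$ on $A_T$.

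By \eqref{eq:PT}, $C_T=(C_T)_{(\ind(T))}$. In view of (B), Theorem~\ref{thm:extension} applies with $A=\partial T\cup A_T$, and deforms $f|_T$ further into a $\Z$-map. Keep $f$ fixed on the simplexes treated earlier, which meet $T$ only in $\partial T$. Lemma~\ref{lem:carried} extends the deformation to $Q$.

After the last simplex we have a $\Z$-map $\eta\colon Q\to P$ such that $\eta(Y)$ contains every maximal simplex of $\Sigma$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:finite}}
By Proposition~\ref{prop:basic}(iii) and Lemma~\ref{lem:onto}, an embedding exists iff some $\Z$-map sends $Q$ onto $P$.

$(\Rightarrow)$ Let $f$ be such a $\Z$-map. Property (A) follows from Lemma~\ref{lem:parts}(ii), by descending induction on $\dim T$. In (B), take the point $f(x)$. A maximal $S\in\Sigma$ is covered by the finitely many polyhedra $f(T)$, so one of them meets $S$ in a set of dimension $\dim S$. Then $\dim T\geq\dim S$, and $C_T$ meets $\relint S$. As $C_T$ is a union of simplexes of $\Sigma$, it contains $S$.

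$(\Leftarrow)$ Apply Lemma~\ref{lem:main} with $Y=Q$. Given $S$ and $T$ as in (C), take for $D$ a simplex of dimension $\dim T$ in $\relint T$, and for $g$ a suitable coordinate projection. \qed

\subsection{Exact unital $\ell$-groups}
In the presence of strong regularity, the topological part of the criterion disappears.

\begin{corollary}\label{cor:sr}
Let $Q$ be connected, and suppose that $P$ or $Q$ is strongly regular. Then $\McN(P)$ embeds into $\McN(Q)$ iff
\begin{itemize}
\item[(i)] $P$ is connected and strongly regular;
\item[(ii)] for each rational $x\in Q$, some point of $P$ has denominator dividing $\den(x)$;
\item[(iii)] $\dim P\leq\dim Q$.
\end{itemize}
\end{corollary}
\begin{proof}
$(\Rightarrow)$ $P$ is the image of $Q$ under a $\Z$-map. This gives connectedness, (ii) and (iii). If $Q=Q_{(1)}$, then $P=P_{(1)}$ by Lemma~\ref{lem:parts}(ii).

$(\Leftarrow)$ By (i), $P_T=P$ for all $T$. Any constant map $f$ has $C_T=P$ and satisfies (A)--(C).
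\end{proof}

\begin{theorem}[\bf Optimal rank]\label{thm:rank}
Let $d=\dim P$ and $m\geq0$.
\begin{itemize}
\item[(i)] $\McN(P)$ embeds into $\McN([0,1]^m)$ iff $P$ is connected, is strongly regular, contains an integer point, and $d\leq m$.
\item[(ii)] An exact $\McN(P)$ embeds into a unital $\ell$-group $H\neq\{0\}$ iff there are $g_1,\dots,g_d\in H$ such that the image of $(g_1,\dots,g_d)\colon\maxspec H\to\R^d$ has nonempty interior.
\end{itemize}
In particular, an exact $G$ embeds into a nontrivial finitely presented $H$ iff $\dim G\leq\dim H$, and any two exact groups of the same dimension embed into each other.
\end{theorem}
\begin{proof}
(i) is Corollary~\ref{cor:sr} for $Q=[0,1]^m$.

(ii) Some $d$ coordinate functions map $P$ onto a set with nonempty interior. By Lemma~\ref{lem:onto}, their images under an embedding serve as $g_1,\dots,g_d$. Conversely, suppose the image of $(g_1,\dots,g_d)$ contains a cube $\prod_i[a_i/k,(a_i+1)/k]$ with $a_i,k$ integers. The elements $(kg_i-a_iu)^+\wedge u$ define a homomorphism $\varphi\colon\McN([0,1]^d)\to H$ for which $\varphi^*$ is onto. So $\varphi$ is an embedding, and we compose it with the embedding given by (i).

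For $H=\McN(Q)$, the elements $g_i$ exist iff $\dim Q\geq d$.
\end{proof}

\subsection{Intrinsic characterization}\label{sec:intrinsic}
Let now $H\neq\{0\}$ be any unital $\ell$-group, and $X=\maxspec H$. Since no triangulation of $X$ is available, we replace the polyhedra $P_T$ by polyhedra defined algebraically in $H$.

\begin{definition}
For $S\in\Sigma$ and a tuple $b=(b_v)_{v\in\ver(S)}$ of elements $b_v\geq0$ of $H$, let
\[
\varepsilon_S(b)=\Bigl|u-\sum_{v\in\ver(S)}\omega_vb_v\Bigr| .
\]
Ideals $I_S=I_S(H)$ are defined by descending induction on $\dim S$. Let $J_S$ be the sum of the ideals $I_{S'}$ with $S\subsetneq S'\in\Sigma$, so that $J_S=\{0\}$ for maximal $S$. Call $h\geq0$ \emph{$S$-special} if $h\wedge\varepsilon_S(b)\in J_S$ for some $b$. Then $I_S$ is the ideal generated by the $S$-special elements. For $x\in X$ put
\[
P(x)=\bigcup\{S\in\Sigma\mid h(x)\neq0\text{ for some }h\in I_S\}.
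\]
We say that $H$ has \emph{rank at least $l$ at $x$} if there are $g_1,\dots,g_l\in H$ such that $(g_1,\dots,g_l)\colon X\to\R^l$ maps every neighbourhood of $x$ onto a set with nonempty interior.
\end{definition}

Since $J_S\subseteq I_S$, the simplexes occurring in $P(x)$ form a subcomplex of $\Sigma$. Informally, $S\subseteq P(x)$ says that near $x$ the unit is a nonnegative combination of the denominators of the vertices of $S$, except where a larger simplex can be used instead.

\begin{theorem}[\bf Arbitrary targets]\label{thm:general}
$\McN(P)$ embeds into $H$ iff there is a continuous map $f\colon X\to P$ such that
\begin{itemize}
\item[(1)] $f(x)\in P(x)$ for every $x\in X$;
\item[(2)] for each maximal $S\in\Sigma$ there is $x\in X$, at which $H$ has rank at least $\dim S$, such that $S$ and $f(x)$ lie in the same component of $P(x)$.
\end{itemize}
\end{theorem}

Three lemmas on the ideals $I_S$ precede the proof.

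\begin{lemma}\label{lem:witness}
For each $h\in I_S(H)$ there are finitely many elements of $H$, including $h$, and finitely many inequalities satisfied by them, with this property: in any solution of these inequalities in a unital $\ell$-group $H'$, the element corresponding to $h$ lies in $I_S(H')$. In particular, every homomorphism $H\to H'$ maps $I_S(H)$ into $I_S(H')$.
\end{lemma}
\begin{proof}
We have $h\in I_S$ iff $|h|$ lies below a finite sum of $S$-special elements. An element $k\geq0$ is $S$-special iff $k\wedge\varepsilon_S(b)\leq\sum_{S'\supsetneq S}k_{S'}$ for some $b_v\geq0$ and $k_{S'}\in I_{S'}$. Now argue by descending induction on $\dim S$.
\end{proof}

\begin{lemma}\label{lem:meet}
The element $m_S=\bigwedge_{v\in\ver(S)}\beta_v$ lies in $I_S(\McN(P))$.
\end{lemma}
\begin{proof}
Take $b_v=\beta_v$. By \eqref{eq:hats},
\[
m_S\wedge\varepsilon_S(b)\leq\sum_{w\notin\ver(S)}\omega_w(m_S\wedge\beta_w).
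\]
Each $m_S\wedge\beta_w$ is either $0$ or $m_{S'}$ for some $S'\supsetneq S$. By descending induction, the right-hand side lies in $J_S$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $H=\McN(Q)$, and let $\Delta$ be a triangulation of $Q$. Then $P(y)\subseteq P_T$ whenever $y\in T\in\Delta$. A continuous map $f\colon Q\to P$ satisfying {\rm(1)} also satisfies {\rm(A)} and {\rm(B)}.
\end{lemma}
\begin{proof}
We show that $S\subseteq P_T$ whenever some element of $I_S$ does not vanish identically on $T$. Assume this known for all pairs $(S',T)$ with $S'\supsetneq S$ and all pairs $(S,T')$ with $T'\supsetneq T$.

If some element of $J_S$ does not vanish identically on $T$, then $S\subseteq S'\subseteq P_T$ for some $S'$. Otherwise, take an $S$-special $h$ not vanishing identically on $T$, with its tuple $b$. Then $h\wedge\varepsilon_S(b)=0$ on $T$, so $\varepsilon_S(b)=0$ on a simplex $T_0\subseteq T$ with $\aff(T_0)=\aff(T)$. The formula
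\begin{equation}\label{eq:point}
y\mapsto\sum_{v\in\ver(S)}\omega_vb_v(y)\,v
\end{equation}
defines a $\Z$-map $T_0\to S$. By Lemmas~\ref{lem:parts}(ii) and \ref{lem:index}(i), $\ind(S)$ divides $\ind(T)$. By the induction hypothesis, $S\subseteq P_{T'}$ for all $T'\supsetneq T$. Hence $S\subseteq P_T$ by \eqref{eq:PT}. This proves the first statement, and (A) follows.

For (B), let $y\in T$ be rational. Among the simplexes of $\Sigma$ contained in $P(y)$ and containing $f(y)$, choose a maximal one $S$. Then $S\subseteq C_T$, and all elements of $J_S$ vanish at $y$. Some $S$-special element is positive at $y$, so its tuple $b$ has $\varepsilon_S(b)(y)=0$. Now \eqref{eq:point} gives a point of $S$ whose denominator divides $\den(y)$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:general}}
$(\Rightarrow)$ Let $\varphi$ be an embedding and $f=\varphi^*$. If $S$ is the carrier of $f(x)$, then $\varphi(m_S)(x)>0$. By Lemmas~\ref{lem:witness} and \ref{lem:meet}, $S\subseteq P(x)$. This gives (1).

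Let $S$ be maximal, of dimension $l$, and let $S_0\subseteq\relint S$ be an $l$-simplex. Choose $l$ coordinate functions mapping $S_0$ onto a set with nonempty interior, and let $g\in H^l$ be their image under $\varphi$. By Lemma~\ref{lem:onto}, $g$ maps the compact set $f^{-1}(S_0)$ onto a set with nonempty interior. Some $x\in f^{-1}(S_0)$ must then have the property that $g$ maps all its neighbourhoods onto sets with nonempty interior. Otherwise $f^{-1}(S_0)$ would be covered by finitely many closed sets with nowhere dense images. Since $f(x)\in\relint S$ and $S\subseteq P(x)$, this point witnesses (2).

\medskip
$(\Leftarrow)$ For each maximal $S$, fix a point $x_S$ as in (2) and a tuple $g_S\in H^{\dim S}$ witnessing the rank. We transfer $f$ to a polyhedron in three steps.

\medskip\noindent{\it Step 1: Encoding $f$ in $H$.} For $S\in\Sigma$, let $W_S$ be the open set of those $z\in P$ such that $\beta_v(z)>0$ and $\beta_v(z)>\beta_w(z)$ for all $v\in\ver(S)$ and $w\notin\ver(S)$. If $S$ is the carrier of $z$ then $z\in W_S$. If $z\in W_S$ then $S$ is a face of the carrier of $z$. If neither of $S,S'$ contains the other, then $W_S\cap W_{S'}=\emptyset$.

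Let $x\in X$, and let $S$ be the carrier of $f(x)$. By (1), some element $\geq0$ of $I_S$ is positive at $x$. Taking its meet with a suitable element of $H$, we may assume that it vanishes outside $f^{-1}(W_S)$. By compactness, sums of such elements give $0\leq k_S\in I_S$, vanishing outside $f^{-1}(W_S)$, with $\max_Sk_S(x)>2$ for all $x\in X$. Put $h_S=(k_S-u)^+\in I_S$. For incomparable $S,S'$ we have $k_S\wedge k_{S'}\leq u$ by \eqref{eq:pos}. Using \eqref{eq:pos} once more, we obtain
\begin{equation}\label{eq:system}
h_S\geq0,\qquad\sum_{S\in\Sigma}h_S\geq u,\qquad h_S\wedge h_{S'}=0\ \text{ for incomparable }S,S' .
\end{equation}

\medskip\noindent{\it Step 2: Passing to a polyhedron.} For each maximal $S$ and each $S'\in\Sigma$ contained in $P(x_S)$, choose an element of $I_{S'}$ not vanishing at $x_S$. Apply Lemma~\ref{lem:lift} to these elements, to the $h_S$ and to the entries of the $g_S$, together with their witnesses from Lemma~\ref{lem:witness} and the relations \eqref{eq:system}. We obtain $\psi\colon\McN(Q)\to H$, lifts $h_S'\in I_S(\McN(Q))$ satisfying \eqref{eq:system}, and lifts $g_S'$. Write $\pi=\psi^*\colon X\to Q$ and $Y=\pi(X)$. For $y\in Q$, the polyhedron $P(y)$ is computed in $\McN(Q)$. Our choices ensure that $P(x_S)\subseteq P(\pi(x_S))$.

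Let $c_S$ be the barycentre of $S$, and define
\[
f'(y)=\frac{\sum_Sh'_S(y)\,c_S}{\sum_Sh'_S(y)}\qquad(y\in Q).
\]
By \eqref{eq:system}, the simplexes $S$ with $h'_S(y)>0$ form a nonempty chain. The largest of them contains $f'(y)$ and is contained in $P(y)$. So $f'$ is a continuous map $Q\to P$ satisfying (1). Fix a triangulation $\Delta$ of $Q$. By Lemma~\ref{lem:compare}, $f'$ satisfies (A) and (B). Moreover, if $y=\pi(x)$, all members of the chain are faces of the carrier of $f(x)$. So $f'(\pi(x))$ lies in that carrier.

\medskip\noindent{\it Step 3: Covering $P$.} Let $S$ be maximal and $y=\pi(x_S)$. The union $O$ of the sets $\relint T$ with $y\in T\in\Delta$ is a neighbourhood of $y$. Hence $g_S'(Y\cap O)=g_S(\pi^{-1}(O))$ has nonempty interior. Each $\relint T$ is a countable union of polyhedra. By Baire's theorem, there are $T\ni y$ and a polyhedron $D\subseteq\relint T$ such that $g'_S(Y\cap D)$ has nonempty interior.

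By (2) and Step 2, $S$ and $f'(y)$ lie in one component of $P(x_S)$. Since $P(x_S)\subseteq P(y)\subseteq P_T$, the simplex $S$ lies in the component of $P_T$ containing $f'(T)$.

Lemma~\ref{lem:main}, applied to $f'$, now gives a $\Z$-map $\eta\colon Q\to P$ with $\eta(Y)=P$. The homomorphism $a\mapsto\psi(a\circ\eta)$ induces the map $\eta\circ\pi$, which is onto $P$. By Lemma~\ref{lem:onto}, it is an embedding. \qed

\section{Decision problems and \L ukasiewicz logic}\label{sec:dec}

\subsection{The embedding problem}
Finitely presented unital $\ell$-groups will be given by their polyhedra. The conditions of Theorem~\ref{thm:rank}(i) can be read off a regular triangulation, so embeddability into a free object is decidable. Undecidability of \emph{isomorphism} for finitely presented abelian $\ell$-groups is due to Glass and Madden \cite{GM84}, who derive it from the unrecognizability of manifolds. For embeddings we use two other results.

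The first is the Novikov--Boone theorem: some finitely presented group has an unsolvable word problem \cite[Chapter 12]{Ro95}. The second is a theorem of Diekert, Guti\'errez and Hagenah \cite{DGH05}: it is decidable whether a finite system of equations in a finitely generated free group has a solution in which each unknown lies in a prescribed \emph{rational} subset, that is, in the set of values of the words accepted by a given finite automaton.

\begin{theorem}\label{thm:dec}
\begin{itemize}
\item[(i)] There is an algorithm which, given polyhedra $P$ and $Q$ with $\dim P\leq1$, decides whether $\McN(P)$ embeds into $\McN(Q)$.
\item[(ii)] There is a two-dimensional polyhedron $Q_0$, consisting of four triangles, such that no algorithm decides for two-dimensional $P$ whether $\McN(P)$ embeds into $\McN(Q_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may assume $P,Q\neq\emptyset$. Compute $\Sigma$, $\Delta$ and the graphs $P_T$. By Lemma~\ref{lem:carried}, in Theorem~\ref{thm:finite} we may require $f$ to send each vertex $v$ of $\Delta$ to a vertex $\theta(v)\in P_v$ of $\Sigma$. There are finitely many such assignments $\theta$. Discard those that send the vertices of some $T$ to different components of $P_T$. Each remaining $\theta$ determines the components $C_T$, so (C) can be checked.

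Condition (B) can be checked too. Indeed, $C_T$ contains some $S\in\Sigma$ whose index divides $\ind(T)$. Every multiple $k$ of $\ind(S)$ beyond a computable bound has the form $\sum_{v\in\ver(S)}m_v\omega_v$ with integers $m_v\geq0$. Then $\frac1k\sum m_v\omega_vv$ is a point of $S$ whose denominator divides $k$. So only finitely many points $x\in T$ need to be examined.

It remains to decide whether $\theta$ extends to a map satisfying (A). Orient the edges of $\Sigma$, and let $\Phi$ be the free group on them. Every edge path spells an element of $\Phi$. Two edge paths in a subgraph, with the same endpoints, are homotopic in that subgraph relative to the endpoints iff they spell the same element. Order the vertices of $\Delta$ linearly. For each edge $vw$ of $\Delta$ with $v<w$, take an unknown $X_{vw}$, constrained to be spelled by an edge path in $P_{vw}$ from $\theta(v)$ to $\theta(w)$. This is a rational constraint. For each triangle of $\Delta$ with vertices $v<w<z$, impose the equation
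\[
X_{vw}X_{wz}=X_{vz}.
\]
An extension of $\theta$ satisfying (A) yields a solution. Conversely, a solution defines $f$ on the edges of $\Delta$, and the equations allow us to fill in each triangle $T$ inside $P_T$. Simplexes of higher dimension can then be filled in because the higher homotopy groups of a graph vanish. By \cite{DGH05}, solvability of the system is decidable.

\medskip
(ii) As in \cite[\S2]{Ca15}, we realize an abstract complex with weights $\omega(v)$ by placing its vertices at the points $e_v/\omega(v)$, where the $e_v$ are standard basis vectors. The resulting triangulation is regular, and the index of a simplex is the greatest common divisor of its weights.

Let $x_1,x_2,x_3$ have weight $30$, and let $y_1,y_2,y_3$ have weights $p_1=2$, $p_2=3$, $p_3=5$. Let $T_0$ be the triangle $x_1x_2x_3$. For $i=1,2,3$, let $T_i$ be obtained from $T_0$ by replacing $x_i$ with $y_i$. Put $Q_0=T_0\cup T_1\cup T_2\cup T_3$.

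Let $K$ be a finite connected complex of dimension at most $2$ containing the three edges of $\partial T_0$ and none of the $y_i$. Give all its vertices weight $30$, and put $P=K\cup T_1\cup T_2\cup T_3$. Then $P$ retracts onto $K$, and
\[
P_{(30)}=P,\qquad P_{(p_i)}=T_i\quad(i=1,2,3).
\]

\medskip\noindent{\it Claim.} $\McN(P)$ embeds into $\McN(Q_0)$ iff the loop $\partial T_0$ is null-homotopic in $K$.

\smallskip
Let $\eta\colon Q_0\to P$ be any $\Z$-map. By Lemma~\ref{lem:parts}(ii), $\eta(T_i)\subseteq T_i$ for $i=1,2,3$. So the straight-line homotopy joins $\eta|_{\partial T_0}$ to the inclusion of $\partial T_0$, inside $P$. Since $\eta$ is defined on $T_0$, the loop is null-homotopic in $P$, and hence in $K$.

Conversely, let $f$ be the identity on $T_1\cup T_2\cup T_3$ and a null-homotopy in $K$ on $T_0$. We have $C_{T_0}=P_{T_0}=P$, which gives (C). It also gives (A) and (B) for $T_0$, since $\den(x_1)=30$ divides the denominator of every rational point of $T_0$. On every other simplex $T$ of $Q_0$ the map $f$ is the identity. Descending induction in \eqref{eq:PT} gives $T\subseteq P_T$, and (A) and (B) follow. By Theorem~\ref{thm:finite}, the claim is proved.

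\medskip
Now fix a finite connected $2$-complex $K_0$ whose fundamental group has an unsolvable word problem. Given a word, represent it by an edge loop in $K_0$. Attach to $K_0$ a triangulated mapping cylinder of this loop, subdivided so that its free end consists of three edges, and identify that end with $\partial T_0$. The resulting complex $K$ is computable from the word and deformation retracts onto $K_0$. The loop $\partial T_0$ is null-homotopic in $K$ iff the word is trivial. By the claim, an algorithm as in (ii) would solve the word problem.
\end{proof}

\subsection{Exact formulas}
Write $\vdash$ for consequence in the infinite-valued \L u\-ka\-sie\-wicz calculus. A substitution $\sigma$ on the variables $X_1,\dots,X_n$ is \emph{exact for} a formula $\phi(X_1,\dots,X_n)$ if, for all formulas $\chi(X_1,\dots,X_n)$,
\[
\vdash\sigma(\chi)\quad\text{iff}\quad\phi\vdash\chi .
\]
Formulas having such a substitution are called exact. By \cite[\S4]{Ca15}, they coincide with Je\v r\'abek's admissibly saturated formulas. Let $P_\phi\subseteq[0,1]^n$ be the polyhedron of valuations giving $\phi$ the value $1$.

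\begin{corollary}
If $\phi$ is exact, the least number of variables in the values of an exact substitution for $\phi$ is $\dim P_\phi$. In particular, no variables other than those of $\phi$ are ever needed.
\end{corollary}
\begin{proof}
Under Mundici's equivalence between MV-algebras and unital $\ell$-groups \cite[Theorem 3.9]{Mu86}, the Lindenbaum algebra of $\phi$ corresponds to $\McN(P_\phi)$. Exact substitutions with values in $m$ variables correspond, up to logical equivalence, to embeddings of $\McN(P_\phi)$ into $\McN([0,1]^m)$. Apply Theorem~\ref{thm:rank}(i).
\end{proof}

\end{document}
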